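# Robust multi-hop MIMO relaying with arbitrary Kronecker errors: exact structure, global optimization and hardness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xing, Fei, Ma, Wu and Poor found the optimal structure of a robust multi-hop amplify-and-forward transceiver when, on every hop, one of the two error covariances is a multiple of the identity. They treated the remaining nonconvex power allocation by a local method. We remove the covariance hypothesis and describe the achievable SNR region of a hop exactly. We then prove a hidden convexity property of global optima. Under the original hypothesis it gives a fully polynomial approximation scheme for any number of hops and streams. For arbitrary covariances it gives such a scheme for each fixed number of hops. If neither restriction is imposed, the problem is strongly NP-hard.

## 1. The problem and previous results

### Model

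We use the model of [1], with noise variances and power budgets normalized to 1. There are $K$ hops and $N$ streams, and every antenna array has at least $N$ elements. Hop $k$ has estimated channel $H_k\ne0$ and error $\Sigma_k^{1/2}W_k\Psi_k^{1/2}$, where $\Sigma_k,\Psi_k\succeq0$ and $W_k$ is standard complex Gaussian.

Let $P_k$ be the transmit matrix of hop $k$. Put $R_0=I_N$ and
$$F_k=P_kR_{k-1}^{1/2},\qquad R_k=H_kF_kF_k^*H_k^*+\operatorname{tr}(F_k^*\Psi_kF_k)\Sigma_k+I.$$
The power constraint is $\|F_k\|_F\le1$. For a single hop, let $x(F)$ be the decreasing vector of the $N$ largest eigenvalues of the *SNR matrix*
$$F^*H^*\big(I+\operatorname{tr}(F^*\Psi F)\Sigma\big)^{-1}HF.$$
We may assume that $F$ has $N$ columns, since diagonalizing this matrix and discarding the other columns cannot decrease $x(F)$.

Let $X=(x_{ki})$ have rows $x(F_k)$ and columns $x^i$. Define
$$\gamma(y)=\prod_{k=1}^K\frac{y_k}{1+y_k},\qquad \gamma_i=\gamma(x^i).$$

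We use Properties 1 and 2 of [1], which need no covariance hypothesis. They give the optimal equalizer and the optimal right unitary factors of the $F_k$ explicitly. With these choices, every cost considered in [1] is a nonincreasing function of $(\gamma_1,\dots,\gamma_N)$. The four concrete criteria of [1] amount to maximizing
$$U(X)=\sum_{i=1}^Nw_i\,\phi(\gamma_i),\qquad w_1\ge\dots\ge w_N>0,$$
after streams of weight zero are discarded. There are two types.

- **MSE type:** $\phi(\gamma)=\gamma-1$. This covers weighted MSE and, with $w_i=1/N$, maximum MSE.
- **Rate type:** $\phi(\gamma)=-\log(1-\gamma)$. This covers the capacity bound of [1] and weighted sum rate.

Call a vector $x\ge0$ *achievable* on a hop if its decreasing rearrangement is entrywise at most $x(F)$ for some feasible $F$.

Sorting the rows of $X$ decreasingly never decreases $U$. Indeed, the new vector $(\gamma_i)$ weakly log-majorizes the old one, hence weakly majorizes it, and $\max_\pi\sum_iw_i\phi(\gamma_{\pi(i)})$ is symmetric, convex and increasing [8]. So the design problem is to maximize $U$ over all $X$ with achievable rows.

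Call a hop *simple* if $\Sigma\propto I$ or $\Psi\propto I$. Let $d$ be the number of hops that are not simple.

### Previous results

The main theorem of [1], Property 4, gives the optimal form of $F_k$ when $d=0$. The general case is left open there. Powers are then chosen by iterative water-filling, with no guarantee of global optimality.

The later matrix-monotonic framework [2] allows more general power constraints, and combines several trace constraints into a weighted one. Its multi-hop error model is still one-sided, and it guarantees only local convergence in general.

For one hop, Ding and Blostein [3] derived water-filling forms for MSE and mutual information under two-sided correlation; see also [4]. These are necessary KKT conditions, whose parameters depend on the unknown solution.

For two hops with perfect channel knowledge and unweighted rate, Zhang, Mitra and Chiang [5] gave a structural algorithm for the nonconvex allocation. I claim no speed-up in that case. For many hops, the allocation in [6] is asymptotically optimal at high SNR.

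I know of no earlier exact SNR region for arbitrary covariances, polynomial-time global guarantee for general $K$, or hardness result for this model.

## 2. New results

For one hop, let $\psi_-\le\psi_+$ and $\sigma_-\le\sigma_+$ be the extreme eigenvalues of $\Psi$ and $\Sigma$. For $t\in[\psi_-,\psi_+]$ and $\mu\in[\sigma_-,\sigma_+]$ put
$$L_t=(I+t\Sigma)^{-1/2}H,\qquad B_{t,\mu}=\frac{I+\mu\Psi}{1+t\mu}.$$
Let $h_1(t,\mu)\ge h_2(t,\mu)\ge\cdots$ be the squared singular values of $L_tB_{t,\mu}^{-1/2}$. We set $0/0=0$, and $x/0=\infty$ for $x>0$.

**Theorem 1 (arbitrary covariances).**

(a) A decreasing vector $x\ge0$ is achievable if and only if
$$\min_{t\in[\psi_-,\psi_+]}\ \max_{\mu\in[\sigma_-,\sigma_+]}\ \sum_{i=1}^N\frac{x_i}{h_i(t,\mu)}\le1.\tag{1}$$

(b) Suppose $x(F)$ is Pareto optimal, and let $t=\operatorname{tr}(F^*\Psi F)$. Then for some $\mu\in[\sigma_-,\sigma_+]$,
$$F=B_{t,\mu}^{-1/2}\,V\operatorname{diag}(\sqrt{p_i})\,W,\qquad \sum_ip_i=1,\qquad x_i(F)=p_ih_i(t,\mu).\tag{2}$$
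Here $W$ is unitary and $V$ consists of $N$ leading right singular vectors of $L_tB_{t,\mu}^{-1/2}$, in order. Consequently, every objective of [1] has a global optimum with all hops of the form (2).

On a simple hop the $h_i$ do not depend on $(t,\mu)$. Then (1) is the single budget $\sum_ix_i/h_i\le1$, and (2) is Property 4 of [1].

For other hops, the approximation suggested in [1] amounts to fixing $t=\psi_+$ and taking $\mu$ to be the mean eigenvalue of $\Sigma$. This can lose an unbounded factor. Take $K=N=1$ and
$$\Psi=\operatorname{diag}(0,1),\qquad\Sigma=\operatorname{diag}(0,2T),\qquad H=\operatorname{diag}\big(1,\sqrt{T(1+2T)}\big).$$
The approximation assigns gains $1+T$ and $T$ to the two antennas, so it picks the first. Their true SNRs are $1$ and $T$.

For $y\in(0,\infty)^K$, put $a_k=1/(1+2y_k)$ and $A=\sum_ka_k$. Define
$$\mathcal D=\Big\{y:\prod_k(1+a_k)\le2\Big\},\qquad \mathcal C=\{y:A+\gamma\le1\},\qquad \mathcal M=\{y:A\le1\}.$$
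Call stream $i$ *active* if $\gamma_i>0$.

**Theorem 2 (hidden convexity).** In each case below, $\Omega$ is convex and $\phi\circ\gamma$ is concave on $\Omega$. At every global optimum $X$ with decreasing rows, $x^i\in\Omega$ for all active streams except possibly the last $m$.

| Case | Hypothesis | $\Omega$ | $m$ |
|---|---|---|---|
| (i) | $d=0$, either type | $\mathcal D$ | $1$ |
| (ii) | MSE type | $\mathcal M$ | $2d+1$ |
| (iii) | rate type | $\mathcal C$ | $K+d$ |

In the setting of [1], the problem therefore becomes convex once we fix the number of active streams and one scalar, the SNR of the last active stream. This holds for any number of hops.

Let $\ell$ be the bit length of a rational instance. In the next theorem, time counts real arithmetic operations, elementary function evaluations and eigendecompositions, including roots of univariate polynomials.

**Theorem 3 (global optimization).** In each case of Theorem 2, and for $0<\varepsilon<1$, a feasible transceiver whose MSE or rate is within a factor $1+\varepsilon$ of the global optimum can be computed in time $(\ell/\varepsilon)^{O(d+m)}$. The scheme is thus fully polynomial:

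- for all four criteria under the hypothesis of [1], with $K$ and $N$ arbitrary;
- for all four criteria and arbitrary covariances, with $K$ fixed;
- for the MSE criteria with $d$ fixed, and $K$ and $N$ arbitrary.

**Theorem 4 (hardness).** If $d$ is unrestricted, minimizing sum MSE, minimizing maximum MSE and maximizing sum rate are strongly NP-hard. This holds even when all $H_k,\Sigma_k,\Psi_k$ are diagonal. Unless P = NP, none of these optimal values has a fully polynomial approximation scheme on a Turing machine.

## 3. Proof of Theorem 1

The first lemma is classical; compare [7]. We include the proof for its equality case.

**Lemma 5.** Let $B\succ0$, and let $h_i$ be the decreasing squared singular values of $M=LB^{-1/2}$. If $F^*L^*LF=\operatorname{diag}(x)$ with $x$ decreasing, then
$$\operatorname{tr}(F^*BF)\ge\sum_ix_i/h_i.$$
When finite, the bound is attained by $F=B^{-1/2}V\operatorname{diag}(\sqrt{x_i/h_i})$, where $V$ consists of leading right singular vectors of $M$. Every equality case has this form up to a right unitary factor.

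*Proof.* Put $G=B^{1/2}F$. The nonzero columns of $MG$ are $\sqrt{x_i}\,u_i$, with the $u_i$ orthonormal in the range of $M$. Write $^+$ for the pseudoinverse and set $x_{N+1}=0$. Then
$$\|G\|_F^2\ge\|M^+MG\|_F^2=\sum_j(x_j-x_{j+1})\sum_{i\le j}u_i^*(MM^*)^+u_i\ge\sum_i\frac{x_i}{h_i}.$$
The last step is Ky Fan's minimum principle on the range of $M$.

Equality forces $G=M^+MG$. Whenever $x_j>x_{j+1}$, it also forces $u_1,\dots,u_j$ to span an invariant subspace for the $j$ largest eigenvalues of $MM^*$. After a rotation within each block of equal $x_i$, the $u_i$ are left singular vectors. This gives the stated form. Attainment follows by substitution. ∎

The second lemma adapts the idea of Poon's proof of Westwick's convexity theorem [9].

**Lemma 6.** Let $B_0,B_1\succ0$ and $Q\succeq0$. Suppose the eigenvalues of $Z=LQL^*$ are majorized by $x\ge0$, padded with zeros. Then one can construct $F$ with
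$$F^*L^*LF=\operatorname{diag}(x),\qquad \operatorname{tr}(F^*B_jF)\le\operatorname{tr}(B_jQ)\quad(j=0,1).$$

*Proof.* Let $T=QL^*Z^+$. Then $LT$ is the identity on the range of $Z$. Also $TZT^*\preceq Q$, because $Q^{1/2}L^*Z^+LQ^{1/2}$ is an orthogonal projection.

Work on the range of $Z$, of dimension $r$. By majorization, $x$ has at most $r$ nonzero entries. It can be reached from the spectrum of $Z$ in at most $r-1$ steps, each moving two entries apart with their sum fixed [8, Lemma 2.B.1].

For one step, consider the plane of the two corresponding eigenvectors. The traceless Hermitian matrices on this plane form a real space of dimension 3. So it contains some $Y\ne0$ with $\operatorname{tr}(T^*B_jTY)=0$ for $j=0,1$. The gap between the two eigenvalues of $Z+sY$ on the plane is continuous in $s$ and tends to infinity. Some $s$ therefore performs the step, and both traces $\operatorname{tr}(T^*B_jTZ)$ are unchanged.

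At the end we have a matrix $\sum_ix_iu_iu_i^*$ with orthonormal $u_i$. Let $F$ have columns $\sqrt{x_i}\,Tu_i$, and zero columns where $x_i=0$. ∎

**Lemma 7.** Suppose $F^*L_t^*L_tF=\operatorname{diag}(x)$ and $\operatorname{tr}(F^*B_{t,\sigma_\pm}F)\le1$ for both signs. Then $x$ is achievable.

*Proof.* We may assume $F\ne0$. Put $p=\|F\|_F^2$ and $q=\operatorname{tr}(F^*\Psi F)$. The inequality $p+\sigma q\le1+\sigma t$ holds at $\sigma=\sigma_\pm$, hence at every eigenvalue of $\Sigma$. So $pI+q\Sigma\preceq I+t\Sigma$. The feasible matrix $F/\sqrt p$ has SNR matrix $F^*H^*(pI+q\Sigma)^{-1}HF\succeq\operatorname{diag}(x)$. ∎

*Proof of (a).* Scaling $F$ up strictly increases the nonzero entries of $x(F)$. For necessity we may therefore take $\|F\|_F=1$. Then $t=\operatorname{tr}(F^*\Psi F)$ lies in $[\psi_-,\psi_+]$, and $\operatorname{tr}(F^*B_{t,\mu}F)=1$ for every $\mu$. Lemma 5 gives (1).

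Conversely, fix $t$ satisfying (1). For each $\mu$, Lemma 5 gives $Q_\mu\succeq0$ such that $L_tQ_\mu L_t^*$ has spectrum $x$, padded with zeros, and $\operatorname{tr}(B_{t,\mu}Q_\mu)\le1$. The closed convex hull of the $Q_\mu$ is compact. As $\mu$ varies, $B_{t,\mu}$ traces the segment between $B_{t,\sigma_-}$ and $B_{t,\sigma_+}$. By the minimax theorem, some $Q$ in the hull satisfies both inequalities $\operatorname{tr}(B_{t,\sigma_\pm}Q)\le1$.

Sums of largest eigenvalues are convex and the trace is linear, so the spectrum of $L_tQL_t^*$ is majorized by $x$. Now apply Lemmas 6 and 7.

*Proof of (b).* Pareto optimality forces $x(F)\ne0$ and $\|F\|_F=1$. As above, $\max_\mu\sum_ix_i(F)/h_i(t,\mu)\le1$. If this were strict, (a) would make a larger multiple of $x(F)$ achievable. So equality holds in Lemma 5 for some $\mu$, which gives (2).

By compactness, every $x(F)$ is dominated by a Pareto optimal one. Monotonicity of the objectives gives the last assertion. ∎

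## 4. Proof of Theorem 2

### The three regions

Differentiate along a line through $y$ with velocity $\dot y_k=y_k(1+y_k)z_k$. Direct calculation gives $(\log\gamma)'=\sum z_k$ and $(\log\gamma)''=-\sum z_k^2/a_k$. Hence
$$\gamma''=\gamma\Big[\Big(\sum z_k\Big)^2-\sum\frac{z_k^2}{a_k}\Big],\tag{3}$$
$$\big(-\log(1-\gamma)\big)''=\frac{\gamma}{1-\gamma}\Big[\frac{(\sum z_k)^2}{1-\gamma}-\sum\frac{z_k^2}{a_k}\Big].\tag{4}$$
By Cauchy–Schwarz, $(\sum z_k)^2\le A\sum z_k^2/a_k$, with equality at $z=a$. So the Hessian of $\gamma$ is negative semidefinite exactly on $\mathcal M$, and that of the rate exactly on $\mathcal C$.

Call a set *upward closed* if increasing coordinates preserves membership.

**Lemma 8.** We have $\mathcal D\subseteq\mathcal C\subseteq\mathcal M$. All three sets are convex and upward closed.

*Proof.* Since $\gamma=\prod(1-a_k)/(1+a_k)$,
$$(1-\gamma)\prod(1+a_k)=\prod(1+a_k)-\prod(1-a_k)\ge2A.$$
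This gives $\mathcal D\subseteq\mathcal C$, and $\mathcal C\subseteq\mathcal M$ is clear. Both $a_k$ and $\log(1+a_k)$ are convex and decreasing in $y_k$, which settles $\mathcal M$ and $\mathcal D$.

For $K=1$ we have $\mathcal C=(0,\infty)$. Let $K\ge2$, so that $\mathcal C$ is closed in $\mathbb R^K$. Put $\Theta=A+\gamma$ and
$$c_k=\tfrac12(1-a_k^2),\qquad\theta_k=c_k-\gamma,\qquad D_k=(2c_k^2-\gamma)/a_k.$$
Along the same line,
$$\Theta'=-\sum\theta_kz_k,\qquad\Theta''=\gamma\Big(\sum z_k\Big)^2+\sum D_kz_k^2.$$

*Claim.* Where $\Theta=1$, all $\theta_k$ are positive, and $\Theta''>0$ whenever $z\ne0$ and $\Theta'=0$.

At such a point $\gamma\le e^{-2A}=e^{-2(1-\gamma)}$. The concave function $\log\gamma+2(1-\gamma)$ is positive at $1/4$ and zero at $1$, so $\gamma<1/4$. If $a_k\le1/2$, then $c_k\ge3/8$. Hence $\theta_k>0$ and
$$a_kD_k-2\theta_k^2=\gamma(4c_k-2\gamma-1)>0.\tag{5}$$
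This proves the claim if every $a_k\le1/2$.

Otherwise exactly one coordinate exceeds $1/2$, say $a=a_1$. Put $b=1-a$ and $r=\sum_{k>1}a_k=b-\gamma$. From $\gamma\le b/(1+a)$ we get $\theta_1>0$ and $r(1+a)\ge ab$. The sharper bound
$$\gamma\le\frac{b\,e^{-2r}}{1+a}\le\frac{\gamma+r}{(1+a)(1+2r)}$$
then gives
$$r\ge\gamma\big(a+2r(1+a)\big)\ge\gamma\,a(3-2a)\ge\frac{\gamma}{2a}.\tag{6}$$
The last step uses $2a^2(3-2a)\ge1$ on $[1/2,1]$.

If $\Theta'=0$, then (5) and Cauchy–Schwarz give $\sum_{k>1}D_kz_k^2\ge2\theta_1^2z_1^2/r$. Moreover $\theta_1=r-b^2/2$ and $D_1\ge2b^2-\gamma/a$. By (6),
$$2\theta_1^2+rD_1\ge r(2r-\gamma/a)+b^4/2>0.$$
This proves the claim when $z_1\ne0$. When $z_1=0$ it follows from (5).

Since all $\theta_k>0$ on the boundary, an increasing segment cannot leave $\mathcal C$. So $\mathcal C$ is upward closed, and hence connected. The Hessian of $\Theta$ is positive definite on each tangent space of the boundary, so $\mathcal C$ is locally convex. A closed, connected, locally convex subset of $\mathbb R^K$ is convex, by the Tietze–Nakajima theorem [10]. ∎

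### Linear budgets at an optimum

Let $X$ be optimal with decreasing rows and active streams $1,\dots,n$. Set its other columns to zero. By upward closedness, the active streams outside $\Omega$ form a final segment of $1,\dots,n$. It suffices to bound their number.

On a hop that is not simple, take $F$ with $\|F\|_F=1$, a diagonal SNR matrix, and $x(F)$ dominating the row of $X$. Let $f_i$ be its columns and $t=\operatorname{tr}(F^*\Psi F)$. The row satisfies the two linear inequalities
$$\sum_{i\le n}x_i\,\frac{f_i^*B_{t,\sigma_\pm}f_i}{x_i(F)}\le1.\tag{7}$$
Every nonnegative solution of (7) is achievable: rescale the columns and apply Lemma 7.

On a simple hop $k$, put $p_{ki}=x_{ki}/h_{ki}$, so the budget is $\sum_ip_{ki}\le1$. Let $\nu_i=w_i\gamma_i\phi'(\gamma_i)$, so that $\nu_1\ge\dots\ge\nu_n>0$. Stationarity under power transfers between active streams gives $\pi_k>0$ with
$$p_{ki}(1+x_{ki})=\nu_i/\pi_k\qquad(i\le n).\tag{8}$$

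### Case (i)

Fix $i<n$ and put $s=\nu_n/\nu_i\in(0,1]$. By (8) and $x_{ki}\ge x_{kn}$, we have $p_{kn}\ge sp_{ki}$ on every hop. It is therefore feasible to switch off stream $n$ and multiply $x^i$ by $1+s$.

Since $\phi$ is convex, the loss on stream $n$ is at most $\nu_n$. The gain on stream $i$ is at least
$$\nu_i\Big(\frac{\gamma((1+s)x^i)}{\gamma(x^i)}-1\Big).$$
Global optimality gives $\gamma((1+s)x^i)\le(1+s)\gamma(x^i)$.

The function $u\mapsto\log\gamma(e^ux^i)-\log\gamma(x^i)-u$ is concave and vanishes at $0$. It is nonpositive at $\log(1+s)$, hence also at $\log2$. Since $\gamma(2y)/\gamma(y)=\prod(1+a_k)$, this says that $x^i\in\mathcal D$.

### Case (ii)

Suppose at least $2d+2$ active streams lie outside $\mathcal M$. Let $j$ be the first of them, and put $\alpha_k=a_k(x^j)$ and $\alpha=\sum_k\alpha_k>1$. For $j\le i\le n$, move $x_{ki}$ with velocity $\xi_i\alpha_kx_{ki}(1+x_{ki})$.

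By (8), the single equation $\sum_i\nu_i\xi_i=0$ preserves the budgets of all simple hops. A further $2d$ linear equations preserve the left sides of (7). So some $\xi\ne0$ gives a line that is feasible in both directions near $X$.

For $i\ge j$ we have $a_k(x^i)\ge\alpha_k$. By (3),
$$U''\ge\sum_{i=j}^nw_i\gamma_i\xi_i^2(\alpha^2-\alpha)>0,$$
which contradicts optimality.

### Case (iii)

By (4), each active stream outside $\mathcal C$ has a direction in which its rate has positive second derivative. There are $K+d$ linear budgets. If there were more than $K+d$ such streams, a nonzero combination of their directions would preserve every budget and give $U''>0$. This again contradicts optimality. ∎

## 5. Proof of Theorem 3

Put $\eta=\varepsilon/(12K)$ and $\lambda=1+\eta$. The end-to-end SNR of a stream is
$$S(y)=\frac{\gamma}{1-\gamma}=\Big(\prod_k(1+1/y_k)-1\Big)^{-1}.$$
It satisfies $S(y)\le\min_ky_k$ and $S(y/\lambda)\ge\lambda^{-K}S(y)$. A stream has MSE $1/(1+S)$ and rate $\log(1+S)$. So dividing each $S$ by at most $\kappa\ge1$ worsens either objective by at most a factor $\kappa$.

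**Range of values.** Every achievable entry is at most $M=\max_k\|H_k\|_2^2$. A single stream can attain $y_k=\|H_k\|_2^2/(1+\psi_{k,+}\sigma_{k,+})$ on hop $k$. For this $y$, set
$$s_0=\eta\min\{1,\ \log(1+S(y))/N\}.$$
Switching off all streams with $S<s_0$ multiplies the MSE by at most $\lambda$. It loses at most an $\eta$ fraction of the optimal rate. In both cases the loss is at most a factor $\lambda^2$. Also, $\log(M/s_0)$ is polynomial in $\ell$ and $\log(1/\varepsilon)$.

**Grids.** On each hop that is not simple, choose grids for $t$ and $\mu$ that contain the endpoints. Make consecutive values of $1+\sigma_+t$, and of $1+\psi_+\mu$, differ by a factor at most $\lambda$. Rounding $t$ up to a grid point $t'$ gives $I+t'\Sigma\preceq\lambda(I+t\Sigma)$ and $B_{t',\mu}\preceq B_{t,\mu}$. Rounding $\mu$ up to $\mu'$ likewise changes the numerator and denominator of $B_{t,\mu}$ by factors between $1$ and $\lambda$. Hence
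$$h_i(t',\mu)\ge h_i(t,\mu)/\lambda,\qquad\lambda^{-1}B_{t,\mu}\preceq B_{t,\mu'}\preceq\lambda B_{t,\mu}.\tag{9}$$
On a simple hop, one pair $(t,\mu)$ suffices.

**The programs.** Enumerate:

- a number $n\le\min(N,\min_k\operatorname{rank}H_k)$ of streams;
- a grid value $t_k$ for each hop;
- for each of the last $\min(m,n)$ of these streams, a target $\tau_i\in\{s_0\lambda^j:j\ge0\}$ with $\tau_i\le M$.

There are $(\ell/\varepsilon)^{O(d+m)}$ choices. For each, consider maximizing $\sum_{i\le n-m}w_i\phi(\gamma(x^i))$ subject to $s_0\le x_{ki}\le2M$ and
$$\begin{aligned}
&x^i\in\Omega&&(i\le n-m),\\
&S(x^i)\ge\tau_i&&(n-m<i\le n),\\
&\textstyle\sum_{i\le n}x_{ki}/h_{ki}(t_k,\mu)\le\lambda^2&&(\text{all }k\text{ and all grid values }\mu).
\end{aligned}$$
This is a convex program, by Theorem 2 and the concavity of $\log\gamma$.

Sorting a row decreasingly preserves its linear constraints. By (9) and Theorem 1(a), every feasible point becomes achievable after division by $\lambda^3$. We run the ellipsoid method on each program, scale the result in this way, and keep the candidate with the largest $U$.

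**Accuracy and time.** Take an optimum with decreasing rows and switch off its streams with $S<s_0$. Call the result $X$. Round the parameters $t_k$ given by (1) up, and round the last SNRs down to targets. By Theorem 2, Lemma 8 and (9), the corresponding program contains the entire box $[X,\lambda X]$. The sides of this box have length at least $\eta s_0$, and the objective on it is at least its value at $X$.

In the ellipsoid method [11], use a constraint cut at an infeasible center and an objective cut at a feasible one. All cuts come from gradients of explicit convex or concave functions, except those for $\mathcal C$. For $y\notin\mathcal C$, use the tangent plane at the unique point where the ray through $y$ meets $\partial\mathcal C$. That point is found from a univariate polynomial.

After $O\big((KN)^2\log(KNM/(\eta s_0))\big)$ steps, the ellipsoid has smaller volume than the box. Some point of the box has then been removed, necessarily by an objective cut. The center at which this happened is feasible and has objective value at least that of $X$.

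Truncation, target rounding and scaling together lose at most a factor
$$\lambda^2\cdot\lambda\cdot\lambda^{3K}\le e^{\varepsilon/2}\le1+\varepsilon.$$

**Recovering the matrices.** A scaled and sorted row satisfies $\sum_ix_i/h_i(t,\mu')\le1/\lambda$ at every grid point $\mu'$. By (9), for each $\mu$ some grid matrix $Q_{\mu'}$ from Section 3 satisfies $\operatorname{tr}(B_{t,\mu}Q_{\mu'})\le1$. The minimax step in Section 3 is therefore a linear program over mixtures of these finitely many matrices. Lemmas 6 and 7 then construct $F_k$. The unitary factors and the equalizer are those of [1], and $P_k=F_kR_{k-1}^{-1/2}$. ∎

## 6. Proof of Theorem 4

We reduce from unweighted MAX-CUT, which is NP-hard [12]. Each vertex becomes a hop that must choose between two channels. All implied constants below are absolute. The word "const" denotes an explicit quantity independent of those choices.

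### Encoding a graph

Let the graph have vertices $1,\dots,K$ and $N/3\ge1$ edges. Give each edge $\{k,l\}$, with $k<l$, three consecutive coordinates. On these coordinates let $v_k=(1,-2,1)$, let $v_l=-(1,-2,1)$, and let every other $v_j$ vanish. Put
$$\beta^\pm_{ki}=4i-2N-2\pm v_{ki}.$$
Each vector $\beta_k^\pm$ is increasing, has sum zero, and has entries of size at most $2N$. The $v_k$ are orthogonal to affine sequences. So for signs $s=(s_k)$ and $\beta_k=\beta_k^{s_k}$, each norm $\|\beta_k\|_2$ is independent of $s$, and
$$\Big\|\sum_k\beta_k\Big\|_2^2=\text{const}+24\operatorname{cut}(s).\tag{10}$$

For a small rational constant $c_0>0$, put
$$\eta=\frac{c_0}{K^2N^4},\qquad\delta=\Big(\frac{c_0\eta}{K^2N}\Big)^2,\qquad b^\pm_{ki}=\frac{1+\eta\beta^\pm_{ki}}N.$$
Fix $s$ and write $b_{ki}=b_{ki}^{s_k}$, so that $\sum_ib_{ki}=1$. First consider the error-free chain with gains $h_{ki}=1/(\delta b_{ki}^2)$. For powers $p_{ki}$, put $u_{ki}=b_{ki}^2/p_{ki}$ and $Z_i=\delta\sum_ku_{ki}$. The MSE of stream $i$ is
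$$J_i=1-\prod_k(1+\delta u_{ki})^{-1},\qquad\text{and}\qquad \frac{Z_i}{1+Z_i}\le J_i\le Z_i.\tag{11}$$

### Sum MSE

Let $J=\sum_iJ_i$ and $q(u)=\frac12\big(\|\sum_ku_k\|_2^2+\sum_k\|u_k\|_2^2\big)$. Write $\|\cdot\|_1$ for the entrywise norm. Taylor's theorem gives
$$0\le J-\delta\|u\|_1+\delta^2q(u)\le\delta^3\|u\|_1^3.$$
Taking $p=b$ shows that $\min J\le\delta K-\delta^2q(b)+\delta^3K^3$. By (11) it also shows that $\min J\le\delta K\le1/2$. The lower bound in (11) then forces $\|u\|_1\le2K$ at an optimum.

At that optimum let $\Delta=\|u-b\|_1$. The power constraints and Cauchy–Schwarz give
$$\|u\|_1-K\ge\sum_{k,i}\frac{(u_{ki}-b_{ki})^2}{u_{ki}}\ge\frac{\Delta^2}{2K}.$$
The partial derivatives of $q$ between $b$ and $u$ lie in $[0,4K]$, so $q(u)\le q(b)+4K\Delta$. Since $\delta\Delta^2/(2K)-4K\delta^2\Delta\ge-8K^3\delta^3$, we get $\min J\ge\delta K-\delta^2q(b)-8K^3\delta^3$. By (10),
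$$\min J=\text{const}-\frac{12\delta^2\eta^2}{N^2}\operatorname{cut}(s)+O(K^3\delta^3).\tag{12}$$
The optimal maximum MSE is $\min J/N$.

### Sum rate

Put $c_{ki}=Nb_{ki}$, $\bar c_i=K^{-1}\sum_kc_{ki}$ and
$$\Lambda=\sum_i\log\frac{N}{\delta K\bar c_i^{\,2}}.$$
Let $\rho_i=\sum_kp_{ki}$. Cauchy–Schwarz gives $Z_i\ge\delta K^2\bar c_i^{\,2}/(N^2\rho_i)$, and so
$$1+\frac1{Z_i}\le\frac{N^2(\rho_i+\delta K^2)}{\delta K^2\bar c_i^{\,2}}.$$
By (11), the AM–GM inequality and $\sum_i\rho_i\le K$, the sum rate is at most $\Lambda+\delta KN^2$.

For a lower bound, take $p_{ki}=c_{ki}/(\bar c_in_k)$ with $n_k=\sum_ic_{ki}/\bar c_i$. Then $\sum_kn_k=KN$ and
$$n_k-N=\sum_i(c_{ki}-\bar c_i)(1/\bar c_i-1)=O(N^3\eta^2).$$
Therefore
$$Z_i=\frac{\delta\bar c_i}{N^2}\Big(KN\bar c_i+\sum_k(c_{ki}-\bar c_i)(n_k-N)\Big)=\frac{\delta K\bar c_i^{\,2}}N\big(1+O(N^3\eta^3)\big).$$
By (11), this allocation has sum rate at least $\Lambda-O(N^4\eta^3)$. Expanding $\log\bar c_i$ to second order and using (10), the optimal sum rate is
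$$\text{const}+\frac{24\eta^2}{K^2}\operatorname{cut}(s)+O(N^4\eta^3+\delta KN^2).\tag{13}$$

For small $c_0$, the errors in (12) and (13) are less than a tenth of the respective coefficients of $\operatorname{cut}(s)$.

### Two-sided correlation forces a choice

Let $G_k^\pm=\operatorname{diag}_i\big(1/(\sqrt\delta\,b_{ki}^\pm)\big)$. For a large integer $T$, give hop $k$ the $2N\times2N$ matrices
$$H_k=\operatorname{diag}(G_k^+,G_k^-),\qquad\Psi_k=\operatorname{diag}(0,I),\qquad\Sigma_k=\operatorname{diag}(T^2I,0).$$
Split $F$ into row blocks $F_+,F_-$ and put $t=\|F_-\|_F^2$. Its SNR matrix is
$$\frac{F_+^*(G_k^+)^2F_+}{1+T^2t}+F_-^*(G_k^-)^2F_-.$$
Using one block alone reproduces the corresponding error-free channel exactly.

Conversely, all gains are at most $\bar h=4N^2/\delta$. If $t\le1/T$, the second term has norm at most $\bar h/T$. Otherwise the first term does. By Weyl's inequality, $x(F)$ exceeds a vector achievable on one of the two error-free channels by at most $\bar h/T$ in each entry.

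The partial derivatives of $\gamma$ and of $-\log(1-\gamma)$ lie in $[0,1]$, because $\gamma\le S\le\min_ky_k$. So the true optimum differs from the best error-free optimum over all $s$ by at most $KN\bar h/T$. A polynomially large $T$ makes this less than a tenth of each cut coefficient as well.

All entries of the instance are ratios of polynomially bounded integers. The optimal values are polynomially bounded, and the cut coefficients are inverse polynomials. Hence knowing any of the three optimal values to a suitable inverse-polynomial relative error determines the maximum cut. ∎

## 7. What is not settled

For rate criteria with fixed $d\ge1$ and unbounded $K$, I have neither a fully polynomial scheme nor a hardness proof. Theorem 3 is polynomial in $1/\varepsilon$, and I do not know whether $\log(1/\varepsilon)$ is possible when $d=0$. Its running time is stated in real arithmetic, without a bit-level rounding analysis.
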